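# Biased diffusion in a one-dimensional adsorbed monolayer: rigorous bounds on the friction and exact decay of the density profiles

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a probe pulled by a constant force through a one-dimensional hard-core lattice gas that exchanges particles with a vapor, and we treat this model without decoupling any correlations. We derive an explicit self-consistent formula $D_*$ for the self-diffusion coefficient $D_{pr}$ of the probe and prove that $D_*<D_{pr}\le\frac72D_*$ for all densities and rates. The formula is asymptotically exact at low and high density and for slow and fast exchange. The known decoupling formula is shown to be a strict upper bound, which can be too large by an arbitrary factor. At arbitrary force, we prove that the velocity is non-decreasing in the force and lies between explicit bounds. We also prove that the density profile on each side of the probe is monotone with a purely exponential tail, and we find the exact equations for the two decay lengths.

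## 1. Introduction

A molecule dragged along an adsorbed layer compresses the layer ahead of it and leaves a depleted region behind. Diffusion and exchange with the vapor repair this disturbance, and the balance between the two effects sets the friction. Even when the interactions reduce to a hard core, finding this friction is a many-body problem.

Without exchange, the one-dimensional problem is well understood. The displacement grows as $t^{1/2}$, with a prefactor found in Ref. [1], proved in Ref. [2] and recently extended to general single files [3]. Exact or rigorous results also exist for models with overtaking [4] or with removal of particles [5].

The monolayer in contact with a vapor was introduced by Bénichou, Cazabat, Lemarchand, Moreau and Oshanin [6]. They factorized the third-order correlations and obtained the terminal velocity, the density profiles and a Stokes-type law, in good agreement with their simulations. The same closure was later applied in two dimensions [7] and to the variance and distribution of the probe position [8,9]. For conserved gases it extends the approximation of Nakazato and Kitahara [10] and reproduces the known dense and dilute limits [11]. To our knowledge, neither the sign nor the size of its error has been established for the monolayer at general parameter values.

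In this paper we obtain three results that hold at every density and for all rates.

1. The self-diffusion coefficient, and hence the Stokes friction, obeys
$$D_*<D_{pr}<D_{dec},\qquad D_{pr}\le\tfrac72D_* .$$
Here $D_{dec}$ is the result of Ref. [6], and $D_*$ solves the algebraic equation (13).
2. The terminal velocity is non-decreasing in the force and satisfies the explicit bounds (22).
3. The density profiles have the exact asymptotic form (27), with decay lengths fixed by Eq. (23).

Several ingredients are known. The variational formula for a self-diffusion coefficient, and its use through path estimates, go back to Refs. [12,13]. For upper bounds from trial functions see, e.g., Ref. [14]. The Einstein relation for environments with a spectral gap is treated in Ref. [15]. Self-consistent closures were used for lattice gases, as approximations, by Tahir-Kheli [16]. What is new in the first result is that such a closure is a rigorous bound with a uniformly controlled error.

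Section 2 defines the model. Section 3 gives the evolution equations and two of their exact properties. Sections 4 and 5 treat a small and an arbitrary force, respectively. Section 6 summarizes the results.

## 2. The model

The substrate is the lattice $\mathbb Z$, with unit spacing and at most one particle per site. Jumps onto occupied sites are suppressed.

(a) *Diffusion.* Each monolayer particle attempts to hop to each neighboring site at rate $D_0$.

(b) *Adsorption and desorption.* A vacant site is filled at rate $\kappa\rho$. A monolayer particle desorbs at rate $\kappa m$, where $m=1-\rho$. Equivalently, each occupation number is redrawn at rate $\kappa$ and becomes 1 with probability $\rho$.

(c) *Dynamics of the probe.* The probe never desorbs. It attempts jumps to the right and to the left at rates $p$ and $q$, where
$$p+q=2w,\qquad p/q=e^{b},\qquad b=\beta E .$$
Here $E$ is the force and $\beta$ the inverse temperature.

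We allow any $D_0,\kappa,w>0$, $0<\rho<1$ and $0\le b<\infty$. In the notation of Ref. [6], $D_0=(1-g)/2\tau^*$, $\kappa=(f+g)/\tau^*$, $\rho=f/(f+g)$ and $w=1/2\tau$.

Let $X_t$ be the displacement of the probe, and let $\eta_n$, $n\ne0$, be the occupation at distance $n$ from it. Brackets $\langle\cdot\rangle$ denote the average over the product measure $\nu$ of density $\rho$. The process starts from $\nu$, unless we write $\mathbf E_\eta$ for a start from the configuration $\eta$. We set
$$\gamma=\rho/m,\qquad \xi_n=\eta_n-\rho,\qquad \partial_nF=F|_{\eta_n=1}-F|_{\eta_n=0}.$$
The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants.

The results involve the function
$$G(x)=\frac{2}{\kappa+\sqrt{\kappa^2+4\kappa x}} .\tag{1}$$
It satisfies $\kappa G+\kappa xG^2=1$, and $xG(x)$ is increasing. If $z\in(0,1)$ solves $x(1-z)^2=\kappa z$, then $G(x)=(1-z)/\kappa$.

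## 3. Evolution equations

Let $\theta$ shift the sequence $(\dots,\eta_{-2},\eta_{-1},\eta_1,\eta_2,\dots)$ one place to the left, so that $(\theta\eta)_1=\eta_2$ and $(\theta\eta)_{-1}=\eta_1$. This is the effect of a jump of the probe to the right. Let $\eta^{n,n+1}$ be $\eta$ with sites $n$ and $n+1$ exchanged. Then $\mathbf E_\eta[e^{sX_t}F(\eta(t))]=e^{tL_s}F(\eta)$, where
$$L_sF=L_{bath}F+p(1-\eta_1)\big[e^sF\circ\theta-F\big]+q(1-\eta_{-1})\big[e^{-s}F\circ\theta^{-1}-F\big],\tag{2}$$
$$L_{bath}F=D_0\sum_{n\ne-1,0}\big[F(\eta^{n,n+1})-F(\eta)\big]-\kappa\sum_{n\neq0}\xi_n\partial_nF .$$

The probe terms are a bounded perturbation of $L_{bath}$. Local functions therefore form a core, both among continuous functions and in $L^2(\nu)$ [17]. Since $L_{bath}$ is symmetric and $\theta$ preserves $\nu$, we have the Gallavotti–Cohen symmetry [18]
$$\langle F_1L_sF_2\rangle=\langle F_2L_{-b-s}F_1\rangle .\tag{3}$$

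We use the usual stirring construction. Each site carries a label, and neighboring labels on the same side of the probe are exchanged at rate $D_0$. The value, 0 or 1, of each label is redrawn at rate $\kappa$. At each attempted jump the probe inspects the value of one label.

### (a) The principal eigenfunction

By submultiplicativity, the cumulant generating function
$$\Lambda(s)=\lim_{t\to\infty}t^{-1}\ln\sup_\eta\mathbf E_\eta e^{sX_t}$$
exists. It is finite because $|X_t|$ is bounded by the Poisson number of attempts. For $\Lambda(s)<\omega<\Lambda(s)+1$, define
$$R(\eta)=\int_0^\infty e^{-\omega t}\,\mathbf E_\eta e^{sX_t}\,dt,\qquad R^*=\max R .$$
The function $R$ is continuous and $R\ge c$. All constants below are independent of $\omega$.

We first show that $R\asymp R^*$. Put $\delta=(1-e^{-\kappa})\min(\rho,m)$. Let $\alpha$ be a product measure with all occupation probabilities in $[\delta,1-\delta]$, and write $R(\alpha)=\int R\,d\alpha$.

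Given the exchange and attempt clocks, the path of the probe is determined by the outcomes of its inspections. Only the first inspection of each label involves the initial condition. If it takes place at time $t'$, the probability of its outcome starting from $\eta$ is at most $1+e^{-\kappa t'}/\delta$ times that starting from $\alpha$. The likelihood ratio of the paths is therefore at most $e^Z$, where
$$Z=\delta^{-1}\sum_{k\ge0}e^{-\kappa k}N_k$$
and $N_k$ is the number of attempts during $[k,k+1)$.

Let $\mathcal M$ be the measure $e^{sX_t-\omega t}d\mathbf P_\alpha\,dt$, whose total mass is $R(\alpha)$. Write $2Z=\sum_k\pi_k\,aN_k$, with $\pi_k=(1-e^{-\kappa})e^{-\kappa k}$ and $a$ a constant. The Markov property at time $k+1$ gives $\mathcal M(e^{aN_k})\le e^{C(k+1)}R^*$. By the Cauchy–Schwarz and Hölder inequalities,
$$R(\eta)^2\le\mathcal M(e^Z)^2\le R(\alpha)\prod_k\mathcal M(e^{aN_k})^{\pi_k}\le C\,R(\alpha)R^* .$$
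Thus $R^*\le CR(\alpha)$.

Now start from any configuration. With probability $e^{-2w}$ there is no attempt before time 1. In that case, given the exchanges, the law at time 1 is a measure of type $\alpha$. Hence $R^*\le C\min R$.

We next estimate the influence of a distant site. Mark the label initially at $n$, and let $Y_t$ be its position relative to the probe. Fix $1\le n_0<|n|$, and let $T$ be the first time at which $|Y_t|=n_0$. The marked label is not inspected before $T$, and it retains its initial value until it is redrawn. Therefore
$$\partial_nR(\eta)=\mathbf E_\eta\big[e^{sX_T-(\omega+\kappa)T}\,\partial_{Y_T}R(\eta(T));\,T<\infty\big].\tag{4}$$

Take $n_0=1$. Since $e^{sX_t-\omega t}R(\eta(t))$ is a supermartingale and $R\asymp R^*$, we have $\mathbf E_\eta[e^{sX_T-\omega T};T<\infty]\le C$. The event $T>\epsilon|n|$ thus contributes at most $CR^*e^{-\kappa\epsilon|n|}$ to Eq. (4). On the event $T\le\epsilon|n|$, the process $Y$, whose jump rate is bounded, makes at least $|n|-1$ jumps in time $\epsilon|n|$. For small $\epsilon$, a Poisson tail bound and Cauchy–Schwarz make this contribution exponentially small too. Hence $|\partial_nR|\le CR^*e^{-c|n|}$.

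Finally, $(L_s-\omega)R=-1\le-R/R^*$ implies $\Lambda(s)\le\omega-1/R^*$. So $R^*\to\infty$ as $\omega\downarrow\Lambda(s)$. By the Arzelà–Ascoli theorem, a subsequence of $R/R^*$ converges uniformly to a continuous function $\psi_s$, and
$$L_s\psi_s=\Lambda(s)\psi_s,\qquad c\le\psi_s\le1,\qquad|\partial_n\psi_s|\le Ce^{-c|n|},\qquad \mathbf E_\eta e^{sX_t}\asymp e^{\Lambda(s)t}.\tag{5}$$
By dominated convergence, Eq. (4) holds for $\psi_s$ with $\omega=\Lambda(s)$. Pairing $\psi_s$ with $\psi_{-b-s}$ in Eq. (3) gives
$$\Lambda(s)=\Lambda(-b-s),\qquad\Lambda(0)=\Lambda(-b)=0.\tag{6}$$

The operator $\psi_s^{-1}(L_s-\Lambda(s))\psi_s$ generates a Markov process, which we call the tilted process. Its invariant measure is proportional to $\psi_s\psi_{-b-s}\nu\asymp\nu$, and its adsorption and desorption rates are bounded below. It therefore inherits a Poincaré inequality from the product-measure inequality $\mathrm{Var}_\nu F\le\rho m\sum_n\langle(\partial_nF)^2\rangle$, and it relaxes exponentially in $L^2$. In particular, $\psi_s$ spans the kernel of $L_s-\Lambda(s)$ in $L^2(\nu)$.

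For $s=0$, this shows that the monolayer seen from the probe converges to the measure $\varphi\nu$, where $\varphi=\psi_{-b}/\langle\psi_{-b}\rangle$. The stationary profile and the terminal velocity thus exist and equal
$$k_n=\langle\varphi\eta_n\rangle=\rho+\rho m\langle\partial_n\varphi\rangle,\qquad V_{pr}=p(1-k_1)-q(1-k_{-1}).\tag{7}$$

### (b) A comparison principle

Number the particles in the laboratory frame as $\dots<x_{-1}<x_0<x_1<\dots$, where $x_0$ is the probe and missing particles are placed at $\pm\infty$. Consider two systems with $p\le p'$, $q\ge q'$ and $x_i\le x_i'$ for all $i$. We couple them so that these inequalities persist. It suffices to do so on a finite interval and then let the interval grow, because only finitely many sites influence the probe up to a given time.

*Hops.* Particles with the same number use the same clocks. The excess rates supply additional right attempts for $x_0'$ and left attempts for $x_0$. If $x_i=x'_i$ and $x_i$ can move right, then so can $x_i'$. If $x_i=x_i'$ and $x_i'$ can move left, then so can $x_i$.

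*Desorption.* Particle $i$ is removed from both systems at once. For $i>0$ this replaces $x_j$ by $x_{j+1}$ for all $j\ge i$, and likewise for $x'$, which preserves the order. The case $i<0$ is symmetric.

*Adsorption.* Regard the particles to the right of either probe as a configuration on the sites $x>x_0$. In the primed system, count the sites $x_0<x\le x_0'$ as fictitious vacancies. The inequalities for $i>0$ then say exactly that, for every $j$, the $j$-th primed vacancy is not to the right of the $j$-th unprimed one.

Filling the $j$-th vacancy in both systems at rate $\kappa\rho$ preserves this property. If the primed vacancy is fictitious, we omit the primed adsorption, which can only increase the $x_i'$. The left side is treated in the same way, with the roles of the two systems exchanged.

Consequently, $V_{pr}$ is non-decreasing in $p$ and non-increasing in $q$. Applying the coupling to $R$ at $s=-b$, and passing to the limit, we also obtain:
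$$e^{-bx_0}\varphi(\eta)\ \text{ is a non-increasing function of the positions }(x_i).\tag{8}$$

## 4. Stationary solution in the limit of a small force

Let $L^{eq}$ be the generator at $p=q=w$. It is self-adjoint, with spectral gap at least $\kappa$. Put $v=w(\eta_{-1}-\eta_1)$ and $u=(-L^{eq})^{-1}v$. Then $X_t+u(\eta(t))$ is a martingale with stationary increments. Its variance gives the standard formula [12,13] for $D_{pr}=\lim\mathbf EX_t^2/2t$:
$$D_{pr}=wm-\langle uv\rangle=\inf_FQ(F),\qquad Q=Q^{pr}+\sum_{n\ne-1,0}Q_n^{hop}+\sum_{n\ne0}Q_n^{ex},\tag{9}$$
where
$$Q^{pr}=w\big\langle(1-\eta_1)(1+F\circ\theta-F)^2\big\rangle,$$
$$Q_n^{hop}=\tfrac12D_0\big\langle(F(\eta^{n,n+1})-F)^2\big\rangle,\qquad Q_n^{ex}=\kappa\rho m\big\langle(\partial_nF)^2\big\rangle .$$
Indeed, $Q(F)=wm-2\langle vF\rangle-\langle FL^{eq}F\rangle$, whose only minimizer, up to a constant, is $u$. The infimum may be taken over local functions or over all $F\in L^2(\nu)$ with finite $Q$.

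For $p=w+\delta$ and $q=w-\delta$, the generator is $L^{eq}+\delta L'$, where $L'$ is bounded and $L'^*1=-2v/w$. Iterating $-L^{eq}\varphi=\delta L'^*\varphi$ gives $\varphi=1-2\delta u/w+O(\delta^2)$ in $L^2$. Since $b=2\delta/w+O(\delta^3)$, Eq. (7) yields
$$V_{pr}=E/\zeta+O(E^2),\qquad\zeta=1/(\beta D_{pr}).\tag{10}$$
This is the Einstein relation assumed in Ref. [6]. Every bound on $D_{pr}$ is therefore a bound on the friction $\zeta$.

### (a) The decoupling formula is an upper bound

For $0<z<1$, define
$$F_\pm=\sum_{n\ge1}z^{n-1}\xi_{\pm n},\qquad S_+=(1-z)\sum_{n\ge1}z^{n-1}\eta_{n+1},\qquad S_-=(1-z)\sum_{n\ge1}z^{n-1}\eta_{-n}.$$
When $\eta_1=0$, we have $F_\pm\circ\theta-F_\pm=\pm S_\pm$. The trial function $F=h(F_--F_+)/2\rho$ therefore gives
$$Q=wm(1-h)^2+\frac{h^2}{2\gamma}\,\frac{\kappa+(D_0+wm)(1-z)^2}{1-z^2}.$$
Choose $z$ so that $(D_0+wm)(1-z)^2=\kappa z$, and minimize over $h$. We find
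$$D_{pr}<D_{dec}=\frac{wm}{1+2w\rho\,G(D_0+wm)} .\tag{11}$$
The inequality is strict because $L^{eq}F$ contains a nonzero multiple of $\xi_1\xi_2$, so that $F\ne u$. The right-hand side is exactly the discrete-space result of Ref. [6].

### (b) A second upper bound

Now take a trial function that is linear in the particle positions:
$$F=\sum_{i\ne0}a_i(x_i-x_0),\qquad a_i=\tfrac h2(1-z)z^{|i|-1}.$$
Put $y=(1-z)/(1+z)$. Under $\nu$, the spacings $x_{i+1}-x_i$ are independent and geometric, with mean $1/\rho$ and variance $m/\rho^2$.

A jump of the probe changes $F$ by $-h$, and a hop of particle $i$ changes it by $\pm a_i$. The removal of particle $j>0$ changes it by $\sum_{i\ge j}a_i(x_{i+1}-x_i)$, whose mean square is $h^2z^{2j-2}(1+my)/4\rho^2$. Writing $Q_n^{ex}=\kappa m\langle\eta_n(\partial_nF)^2\rangle$ and summing over the particles, we obtain
$$Q=wm(1-h)^2+\frac{mh^2}{2}\Big[D_0y+\frac{\kappa}{4\rho^2}\frac{(1+y)^2(1+my)}{y}\Big].$$
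For $0<y<1$, the last fraction is at most $y^{-1}+2+m+(1+3m)y$. Choose $y=(1+3m+4\rho^2D_0/\kappa)^{-1/2}$ and minimize over $h$. This gives
$$D_{pr}\le D_{gap}=\frac{wm}{1+2w\rho\,G_{gap}},\qquad G_{gap}=\frac{4\rho/\kappa}{2+m+2\sqrt{1+3m+4\rho^2D_0/\kappa}} .\tag{12}$$

### (c) The self-consistent lower bound

In Eq. (11), a monolayer particle diffuses relative to the probe with coefficient $D_0+wm$. Here $wm$ is the short-time diffusivity of the probe. Replacing it by the long-time diffusivity suggests the equation
$$D_*=\frac{wm}{1+2w\rho\,G(D_0+D_*)} .\tag{13}$$
This equation has a unique positive solution, because $x/wm+2\gamma xG(D_0+x)$ increases from 0 to $\infty$. We now prove that $D_*<D_{pr}$.

Define $\varepsilon$, $z\in(0,1)$ and the sequence $\mathbf e=(e_1,e_2,\dots)$ by
$$\varepsilon=\frac{D_*}{D_0+D_*},\qquad(D_0+D_*)(1-z)^2=\kappa z,\qquad e_n=\varepsilon z^n .$$
Fix a local function $F$. We average it over product measures in which site $n$ is occupied with probability $\rho(1-a_n)$. The density of such a site with respect to $\nu$ has mean square $1+\gamma a_n^2$.

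We write the average as $[\,\text{left}\,|\,\text{right}\,]$, listing the parameters $a_n$ on each side outward from the probe. We also put
$$\mathcal N=\prod_{n\ge1}(1+\gamma e_n^2)^2\le e^{\Delta},\qquad\Delta=\frac{2\gamma\varepsilon^2z^2}{1-z^2}.$$

In the measure defining $[\mathbf e\,|\,1,\mathbf e]$, site 1 is vacant and the density has mean square $\mathcal N/m$. The shift $\theta$ maps this measure onto the one defining $[1,\mathbf e\,|\,\mathbf e]$. Averaging $1+F\circ\theta-F$ and applying Cauchy–Schwarz gives
$$\big|1+[1,\mathbf e\,|\,\mathbf e]-[\mathbf e\,|\,1,\mathbf e]\big|\le\sqrt{\mathcal NQ^{pr}/wm}.\tag{14}$$

We connect both averages to $[\mathbf e\,|\,\mathbf e]$ by moving the extra vacancy outward while gradually filling it. At the start of stage $n\ge1$, the parameters on the right are
$$(e_1,\dots,e_{n-1},\,z^{n-1},\,e_n,e_{n+1},\dots).$$
The stage consists of two operations. In each, the density $\Pi$ of the unaffected sites involves only entries of the two copies of $\mathbf e$, so $\langle\Pi^2\rangle\le\mathcal N$.

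First, we lower $a_n$ from $z^{n-1}$ to $z^n$. The average of $F$ changes in absolute value by
$$\rho z^{n-1}(1-z)\,|\langle\Pi\,\partial_nF\rangle|\le z^{n-1}(1-z)\sqrt{\gamma\mathcal NQ_n^{ex}/\kappa}.\tag{15}$$

Second, we exchange the parameters $z^n$ and $e_n$ of sites $n$ and $n+1$. Let $F_{10}$ and $F_{01}$ be $F$ with the indicated values at these sites, so that $Q_n^{hop}=D_0\rho m\langle(F_{10}-F_{01})^2\rangle$. The average changes in absolute value by
$$\rho(1-\varepsilon)z^n\,|\langle\Pi\,(F_{10}-F_{01})\rangle|\le(1-\varepsilon)z^n\sqrt{\gamma\mathcal NQ_n^{hop}/D_0}.\tag{16}$$

Since $F$ is local, finitely many stages turn $[\mathbf e\,|\,1,\mathbf e]$ into $[\mathbf e\,|\,\mathbf e]$. The mirror procedure does the same for $[1,\mathbf e\,|\,\mathbf e]$. Each term of $Q$ is used at most once. Adding the estimates (14)–(16) and applying Cauchy–Schwarz to the sum, we get
$$1\le\mathcal N\,\mathcal R\,Q(F),\qquad\mathcal R=\frac1{wm}+\frac{2\gamma}{1-z^2}\Big[\frac{(1-z)^2}{\kappa}+\frac{(1-\varepsilon)^2z^2}{D_0}\Big].$$

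Our choice of $\varepsilon$ and $z$ gives
$$\frac{(1-\varepsilon)^2}{D_0}+\frac{\varepsilon^2}{D_*}=\frac1{D_0+D_*}=\frac{(1-z)^2}{\kappa z}.$$
Together with Eq. (13), this yields
$$\mathcal R+\frac{\Delta}{D_*}=\frac1{wm}+2\gamma\,\frac{1-z}{\kappa}=\frac1{D_*}.$$
Thus $0<\Delta<1$ and $\mathcal R=(1-\Delta)/D_*$. Since $F$ was arbitrary,
$$D_{pr}\ge\frac{e^{-\Delta}}{1-\Delta}\,D_*>D_* .\tag{17}$$

### (d) Uniform accuracy

Write $G=G(D_0+D_*)$ and $r=2\gamma D_*G$. By Eq. (13), $D_*/wm=1-r$, so $0<r<1$. Put $a=4\rho/\kappa G$ and $\delta=16\rho^2D_0/\kappa$. The quadratic equation for $G$ becomes
$$a^2=2(2\rho+rm)\,a+\delta .$$
Since $2\rho+rm\ge r$, we have $a\ge r(1+\sqrt{1+\delta})$. On the other hand,
$$\frac{4\rho}{\kappa G_{gap}}\le3+\sqrt{16+\delta}\le\frac72\big(1+\sqrt{1+\delta}\big).$$
Hence $G_{gap}/G\ge2r/7$, and
$$\frac{D_*}{D_{gap}}=1-r+r\,\frac{G_{gap}}{G}\ge1-r+\frac27r^2\ge\frac27 .$$

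Collecting the bounds, we arrive at our main result. **For all $D_0,\kappa,w>0$ and $0<\rho<1$,**
$$\boxed{\;D_*<D_{pr}=\frac1{\beta\zeta}\le\min\{D_{dec},D_{gap}\}\le\frac72\,D_*,\qquad D_{pr}\ne D_{dec}.\;}\tag{18}$$

The bounds are often much closer than the factor $7/2$ suggests. We have
$$1\le\frac{G(D_0+D_*)}{G(D_0+wm)}\le\frac{D_0+wm}{D_0+D_*},\qquad D_*\ge\frac{wm}{1+2w\rho/\kappa}.$$
The ratio therefore tends to one when $\rho\to0$, $\rho\to1$, $\kappa\to\infty$ or $D_0\to\infty$, with the other parameters fixed. When $\kappa\to0$, both $G(D_0+D_*)$ and $G_{gap}$ are asymptotic to $(\kappa D_0)^{-1/2}$.

In all five limits, Eq. (13) thus gives the exact leading behavior of $\zeta$, and even of its cooperative part $\zeta-1/(\beta wm)$. As an intermediate example, take the values $f=0.1$, $g=0.3$ used in Ref. [6], with $\tau=\tau^*=1$. The formulas give $0.280<D_{pr}<0.284$.

Neither formula of Ref. [6] is uniformly accurate.

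- For $\kappa\to0$, the ratio $D_{dec}/D_{pr}$ tends to $\sqrt{1+wm/D_0}$, which can be arbitrarily large.
- For $w\to\infty$, $D_{dec}$ diverges as $\sqrt w$, whereas $D_{pr}$ stays bounded by Eq. (12).
- The continuous-space formula replaces $G$ by $1/(\kappa+\sqrt{\kappa D_0})$. For $w\to\infty$ and then $\rho\to0$, it is of order $1/\rho$, whereas $D_{pr}>D_*\sim\kappa/4\rho^2$.

## 5. Stationary solution at arbitrary force

Let now $b>0$. Adding a particle in front of the probe lowers the positions $x_i$. Adding one behind the probe, or moving any particle to the right, raises them. By (8), $\partial_n\varphi\ge0\ge\partial_{-n}\varphi$ for $n>0$. Moreover, on every bond,
$$k_n-k_{n+1}=\big\langle\eta_n(1-\eta_{n+1})\,[\varphi(\eta)-\varphi(\eta^{n,n+1})]\big\rangle\ge0 .$$
The profile therefore has the shape
$$k_1\ge k_2\ge\dots\ge\rho\ge\dots\ge k_{-2}\ge k_{-1}.\tag{19}$$

### (a) Terminal velocity

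Applied to a jump of the probe, (8) shows that the net probability current is non-negative in every configuration:
$$J=(1-\eta_1)\,(p\varphi-q\varphi\circ\theta)\ge0,\qquad\langle J\rangle=V_{pr}.\tag{20}$$
Stationarity reads $\langle\varphi L_{bath}F\rangle+\langle J(F\circ\theta-F)\rangle=0$.

Take $F=F_\pm$ with $D_0(1-z)^2=\kappa z$, and put $G_0=G(D_0)$. Then $L_{bath}F_\pm=-\xi_{\pm1}/G_0$, so
$$k_1-\rho=G_0\langle JS_+\rangle,\qquad\rho-k_{-1}=G_0\langle JS_-\rangle .\tag{21}$$
Since $0\le S_\pm\le1$, both quantities lie between $0$ and $G_0V_{pr}$. Substitution into Eq. (7) gives the lower bound and the first upper bound in Eq. (22) below.

For the second upper bound, note that $\varphi$ is non-decreasing in the occupations ahead of the probe. Hence
$$\langle JS_+\rangle\ge p\rho(1-k_1)-q\ge\rho V_{pr}-q .$$
With $V_{pr}\le p(1-k_1)$, this gives $V_{pr}\le p(m+qG_0)/(1+p\rho G_0)$. Lowering $q$ at fixed $p$ cannot decrease the velocity, so we may let $q\to0$ on the right. Therefore
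$$\boxed{\;\frac{(p-q)m}{1+(p+q)G_0}\le V_{pr}\le m\,\min\Big\{p-q,\ \frac{p}{1+p\rho G_0}\Big\}.\;}\tag{22}$$

In particular $V_{pr}>0$. Since $S_\pm>0$ almost surely, Eq. (21) then gives $k_1>\rho>k_{-1}$.

By Section 3(b), $V_{pr}$ is also non-decreasing in $E$. The negative differential mobility found on two-dimensional lattices [19] thus cannot occur in this model.

### (b) Decay lengths

Let $\Gamma(\mu)=2D_0(\cosh\mu-1)$. The functions $\Gamma(\mu)+\Lambda(\mp\mu)-\kappa$ are convex, negative at $\mu=0$ and unbounded above as $\mu\to\infty$. Each therefore has exactly one positive zero, which we call $1/\lambda_\pm$:
$$\boxed{\;2D_0\Big[\cosh\frac1{\lambda_\pm}-1\Big]+\Lambda\Big(\mp\frac1{\lambda_\pm}\Big)=\kappa .\;}\tag{23}$$

We show that these are the decay lengths. We treat the region in front of the probe and put $\mu=1/\lambda_+$. The argument behind the probe is the mirror image, with $-\partial_{-n}\varphi$ in place of $\partial_n\varphi$ and $\psi_{-\mu-b}$ in place of $\psi_{\mu-b}$.

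Since $k_1>\rho$, the continuous non-negative function $\partial_1\varphi$ is positive on some cylinder set. From any configuration and any $n\ge2$, the marked label can first reach site 1 with the other sites in this set, with positive probability. Equation (4) with $n_0=1$ then shows that $\partial_n\varphi>0$ everywhere. By compactness, it has a positive minimum.

Using Eq. (4) again with any fixed $n_0\ge2$, we obtain
$$\partial_n\varphi(\eta)\asymp\mathbf E_\eta\big[e^{-bX_T-\kappa T};T<\infty\big],\qquad n>n_0 .\tag{24}$$

Let $\mathcal A$ be the generator of the pair $(Y_t,\eta(t))$ with the weight $e^{-bX_t-\kappa t}$. Put $B_\sigma(n,\eta)=e^{-\sigma n}\psi_{\sigma-b}(\eta)$. A jump of the probe changes $n$ by $\mp1$, which turns $L_{-b}$ into $L_{\sigma-b}$. An exchange involving the marked label changes $n$ by $\pm1$, and by Eq. (5) it changes $\psi_{\sigma-b}$ only by $O(e^{-cn})$. Using Eq. (6), we get for $n\ge2$
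$$\mathcal AB_\sigma=\big[\Gamma(\sigma)+\Lambda(-\sigma)-\kappa+O(e^{-cn})\big]B_\sigma .$$

The constant in the bracket vanishes at $\sigma=\mu$ and is positive at $\sigma=\mu+\epsilon$. Take $\epsilon>0$ smaller than the constant $c$ belonging to $\sigma=\mu$, and then take $n_0$ large. For $n\ge n_0$,
$$\mathcal A(B_\mu-B_{\mu+\epsilon})\le0\le\mathcal A(B_\mu+B_{\mu+\epsilon}),\qquad B_\mu\pm B_{\mu+\epsilon}\asymp e^{-\mu n}.$$

Stop the corresponding super- and submartingales at $\min(T,t)$. The event $T>t$ contributes $O(e^{-\kappa t})$, because $\mathbf E_\eta e^{-bX_t}\le C$. Letting $t\to\infty$ and using Eq. (24), we conclude that, uniformly in $\eta$,
$$H_n:=e^{\mu n}\partial_n\varphi\asymp1,\qquad n>n_0 .\tag{25}$$

### (c) Amplitudes

It remains to show that $\langle H_n\rangle$ converges. Put $s=\mu-b$ and
$$P_+F=pe^s(1-\eta_1)F\circ\theta,\qquad P_-F=qe^{-s}(1-\eta_{-1})F\circ\theta^{-1},\qquad K_\pm=D_0e^{\pm\mu}+P_\pm .$$
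Applying $\partial_n$ to $L_{-b}\varphi=0$ gives $\mathcal A\,\partial_n\varphi=0$ for $n\ge2$.

Multiply this by $e^{\mu n}F$, where $F$ is either local or equal to $\psi_{-\mu}$, and average. The two exchanges adjacent to site $n$ can be moved onto $F$, which they change by $O(e^{-cn})$. With Eq. (23), this gives
$$\Big\langle F\,\big[(L_s-\Lambda(s))H_n+K_+(H_{n-1}-H_n)+K_-(H_{n+1}-H_n)\big]\Big\rangle=O(e^{-cn}).\tag{26}$$
For $F=\psi_{-\mu}$, the first term vanishes by Eq. (3). The rest equals $W_{n-1}-W_n$, where
$$W_n=\langle\psi_{-\mu}(K_+H_n-K_-H_{n+1})\rangle .$$
Hence $W_n$ converges to a limit $W$.

Every sequence $n\to\infty$ has a subsequence along which $H_{n+j}\to U_j$ weakly in $L^2(\nu)$ for all $j\in\mathbb Z$. The limits $U_j$ are uniformly bounded. By Eq. (26) with local $F$, they satisfy $(\mathcal A_1+\mathcal A_2)U=0$, where
$$\mathcal A_1U_j=D_0e^{\mu}(U_{j-1}-U_j)+D_0e^{-\mu}(U_{j+1}-U_j),$$
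$$\mathcal A_2U_j=(L_s-\Lambda(s))U_j+P_+(U_{j-1}-U_j)+P_-(U_{j+1}-U_j).$$
These operators commute, so $U=e^{t\mathcal A_1}e^{t\mathcal A_2}U$. By Eq. (5), the function
$$e^{t\mathcal A_2}U_j=e^{-\Lambda(s)t}\,\mathbf E_\eta\big[e^{sX_t}U_{j-X_t}(\eta(t))\big]$$
is bounded uniformly in $t$ and $j$.

The operator $e^{t\mathcal A_1}$ is convolution in $j$ with the law of a continuous-time nearest-neighbor walk. The total variation distance between this law and its unit translate tends to zero as $t\to\infty$. Therefore $U_j$ does not depend on $j$. It then lies in the kernel of $L_s-\Lambda(s)$, so $U_j=A\psi_s$, with $A>0$ by Eq. (25).

Passing to the limit in $W_n$ gives
$$W=A\,\langle\psi_{-\mu}\psi_s\rangle\,\big[\Gamma'(\mu)+V_s\big],$$
where $V_s$ is the stationary velocity of the tilted process. For that process, the mean of $e^{-\mu X_t}$ is $\asymp e^{-\Lambda(s)t}$, so Jensen's inequality gives $\mu V_s\ge\Lambda(s)$. Also $\mu\Gamma'(\mu)\ge\Gamma(\mu)$. The bracket is thus at least $\kappa/\mu>0$, and $A$ is the same for all subsequences.

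By Eq. (7), there are constants $A_\pm\in(0,\infty)$ such that, as $n\to\infty$,
$$\boxed{\;k_n-\rho\sim A_+e^{-n/\lambda_+},\qquad\rho-k_{-n}\sim A_-e^{-n/\lambda_-}.\;}\tag{27}$$

The decay lengths are thus set by the large deviations of the probe position. The lengths of Ref. [6] follow from Eq. (23) by approximating $\Lambda(s)$. The continuous-space solution uses $V_{pr}s$, and the discrete-space solution uses the Poissonian expression
$$\Lambda_{dec}(s)=p(1-k_1)(e^s-1)+q(1-k_{-1})(e^{-s}-1).$$

Some consequences of Eq. (23) require no detailed knowledge of $\Lambda$. This function is convex, obeys Eq. (6), and satisfies $\Lambda(s)\ge V_{pr}s$ by Jensen's inequality. It is therefore non-positive on $[-b,0]$ and positive elsewhere, and $\Lambda(-\mu)<\Lambda(\mu)$ for $\mu>0$. Defining $\lambda_0$ by $\Gamma(1/\lambda_0)=\kappa$, we obtain
$$\lambda_->\max\{\lambda_0,\lambda_+\},\qquad\min\Big\{\lambda_0,\frac1{\beta E}\Big\}\le\lambda_+\le\max\Big\{\lambda_0,\frac1{\beta E}\Big\}.\tag{28}$$

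In particular, at the force for which $2D_0(\cosh\beta E-1)=\kappa$, the length $\lambda_+$ equals $1/\beta E$ exactly, for every $\rho$ and $w$. The decoupling approximation misses this identity, since $\Lambda_{dec}(-b)=(p-q)(k_1-k_{-1})\ne0$.

## 6. Conclusions

We have analyzed the driven probe in a one-dimensional adsorbed monolayer directly from its master equation. The decoupling approximation always underestimates the Stokes friction, and it can do so by an arbitrarily large factor. Replacing the short-time diffusivity of the probe by its self-consistent value gives a bound in the opposite direction. This bound is within a factor $7/2$ of the true value for all parameters, and it becomes exact at both extremes of density and of exchange rate.

At arbitrary force, the velocity is monotone in the force and obeys the bounds (22). The jammed and depleted regions have monotone profiles with purely exponential tails, whose lengths satisfy Eq. (23).

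We have not obtained closed forms for $D_{pr}$, $\Lambda$ or the amplitudes $A_\pm$. Also, unlike Eq. (18), the bounds (22) do not have a uniformly bounded ratio. Whether decoupling overestimates the velocity at every force, as Eqs. (10) and (11) show it does in linear response, remains open.
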